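\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ha}{{}^\frown}
\newcommand{\omoms}{[\omega]^\omega}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sss}{\mathfrak s}
\newcommand{\spr}{\mathfrak s(\mathfrak{pr})}
\newcommand{\acl}{\mathfrak a_{\mathrm{closed}}}
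\newcommand{\acc}{\mathrm{acc}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Fn}{\mathrm{Fn}}

\title{Small splitting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove in ZFC that $\sss=\aleph_1$ implies the existence of a mad family which is a union of $\aleph_1$ closed sets. This answers a question of Brendle and Khomskii. By diagonalizing maximal filters, we also show that $\sss_\omega=\aleph_1$ need not yield a club-splitting sequence of length $\omega_1$, and that such a sequence need not yield a splitting family of $\aleph_1$ partitions. These results answer questions of Brendle and Raghavan.
\end{abstract}

\section{Introduction}

A set $S\sub\omega$ {\em splits} $X\in\omoms$ if both $X\cap S$ and $X\sem S$ are infinite. A partition of $\omega$ into infinitely many pieces {\em splits} $X$ if each of its pieces does. The {\em splitting number} $\sss$ is the least size of a family of sets such that every $X\in\omoms$ is split by one of them. Asking that any countably many infinite sets be split by a single member defines $\sss_\omega$, and using partitions in place of sets defines Raghavan's cardinal $\spr$~\cite{Ra17}. A sequence of length $\omega_1$, of sets or of partitions, is {\em club-splitting} if every $X\in\omoms$ is split by its $\alpha$-th term for all $\alpha$ in some club. Clearly a club-splitting sequence of sets gives $\sss=\sss_\omega=\aleph_1$, and one of partitions also gives $\spr=\aleph_1$.

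An infinite family in $\omoms$ is {\em mad} if any two of its members have finite intersection and it is maximal with this property. The {\em closed almost disjointness number} $\acl$ is the least number of closed subsets of $\omoms$ whose union is mad. It is uncountable by a theorem of Mathias~\cite{Ma77}, and it is at most the least size $\mathfrak a$ of a mad family. See~\cite{Bl10} for the other cardinal invariants mentioned below.

Brendle and Khomskii~\cite{BK13}, who introduced $\acl$, proved that it is $\aleph_1$ in the Hechler model and asked whether $\sss=\aleph_1$ always implies $\acl=\aleph_1$. The question is repeated in~\cite{BR14} and in~\cite[Problem 74]{GK21}. Raghavan and Shelah~\cite{RS12} obtained the conclusion from the stronger hypothesis $\mathfrak d=\aleph_1$, which Pelayo G\'omez~\cite{PG26} has recently shown to imply even $\mathfrak a=\aleph_1$. Brendle and Raghavan~\cite[Theorem 37]{BR14} obtained it from a club-splitting sequence of partitions. They asked whether $\sss=\aleph_1$, or even $\sss_\omega=\aleph_1$, is consistent with the absence of club-splitting sequences of length $\omega_1$~\cite[Question 47]{BR14}, and whether a club-splitting sequence of sets always yields one of partitions~\cite[Question 48]{BR14}.

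We show that $\sss=\aleph_1$ does imply $\acl=\aleph_1$ (Theorem~\ref{closed} in Section 2). Here $\acl$ cannot be replaced by $\mathfrak a$, since $\sss=\aleph_1<\mathfrak b\leq\mathfrak a$ in the Hechler model~\cite{BD85}. We then show that the route through club-splitting sequences can break down at both steps. It is consistent that $\sss_\omega=\aleph_1<\spr$ and no sequence of length $\omega_1$ is club-splitting (Theorem~\ref{noclub} in Section 3). It is also consistent that there is a club-splitting sequence of sets while $\spr=\aleph_2$ (Theorem~\ref{club} in Section 4). This settles both questions of Brendle and Raghavan as stated above. The part of their Question 48 which concerns tail-splitting sequences is not addressed here.

The forcing arguments rest on the main device of Brendle's work on maximal trees~\cite{Br16}: take a filter which is maximal subject to keeping all nodes of a tree of sets positive, and diagonalize it. Our tree consists of Boolean combinations of members of the splitting family, and we enlarge the filter generically before diagonalizing. Section 2 uses a standard branching argument, similar to that of~\cite[Theorem 2]{Br16}, and its other main ingredient is a coloring of Moore~\cite{Mo06}. Both of our iterations add dominating reals, and we do not know whether this can be avoided (Question~\ref{bounding}).

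\section{Unions of closed sets}

Throughout this section, $\{S_\alpha:\alpha<\omega_1\}$ is a splitting family. For $k\in\omega$, define $x_k\in2^{\omega_1}$ by $x_k(\alpha)=1$ iff $k\in S_\alpha$. For $X\in\omoms$, let $K(X)$ be the set of those $y\in2^{\omega_1}$ each of whose neighborhoods contains $x_k$ for infinitely many $k\in X$. This set is compact and nonempty.

For $K\sub2^{\omega_1}$ and $\lambda<\omega_1$, put $K\re\lambda=\{y\re\lambda:y\in K\}$. For $z\in K\re\lambda$, put $K_z=\{y\in K:z\sub y\}$. Call a nonempty compact $K$ {\em branching} if no $K_z$ is a singleton. In this case every $K_z$ is branching as well.

\begin{lem}\label{branching}
Every $K(X)$ is branching. If $K$ is branching, then $K\re\lambda$ has size $\cc$ for all sufficiently large $\lambda<\omega_1$.
\end{lem}

\begin{proof}
Let $z\in K(X)\re\lambda$. Since $2^\lambda$ is metrizable, there is an infinite $Y\sub X$ along which $x_k\re\lambda$ converges to $z$. Then $K(Y)\sub K(X)_z$. Some $S_\alpha$ splits $Y$, so $K(Y)$ has at least two points.

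The second statement is the \v Cech--Posp\'\i\v sil argument, as in~\cite[Theorem 2]{Br16}. Choose countable initial segments $z_s$ of members of $K$, for $s\in2^{<\omega}$, such that $z_{s\ha0}$ and $z_{s\ha1}$ are incompatible extensions of $z_s$. By compactness, for each $f\in2^\omega$ some member of $K$ extends all $z_{f\re n}$. Any $\lambda$ bounding the domains of the $z_s$ is as required.
\end{proof}

Fix bijections $e_\lambda:\omega\to\lambda$ for $\omega\leq\lambda<\omega_1$. If $u$ and $v$ are functions whose domains include $\lambda$, let $\Delta_\lambda(u,v)$ be the least $n$ with $u(e_\lambda(n))\neq v(e_\lambda(n))$, and $\infty$ if there is no such $n$. We write $\forall^\infty$ for ``for all but finitely many''.

\begin{lem}\label{product}
Assume $\cc>\aleph_1$. Let $K$ be branching, $r\in\omega$, and $\omega\leq\lambda_0<\omega_1$. Then there are countable ordinals $\lambda_1<\dots<\lambda_r$ above $\lambda_0$, a point $y\in K$, and sets $D_1,\dots,D_r\in\omoms$ such that
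\[
\forall^\infty m_r\in D_r\ \dots\ \forall^\infty m_1\in D_1\ \exists v\in K\quad
\Delta_{\lambda_i}(y,v)=m_i\ \text{ for } 1\leq i\leq r.
\]
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Choose $\lambda_1>\lambda_0$ such that $K\re\lambda_1$ has size $\cc$. For each $z\in K\re\lambda_1$, apply the induction hypothesis to $K_z$ and $\lambda_1$. This gives ordinals $\lambda_2^z<\dots<\lambda_r^z$ above $\lambda_1$, a point $y^z\in K_z$, and sets $D_2^z,\dots,D_r^z$. As $\cc>\aleph_1$, the ordinals take the same values $\lambda_2,\dots,\lambda_r$ for all $z$ in an uncountable set $Z$.

The sets $K_z\re\lambda_r$,\, $z\in Z$, are distinct points of the space of compact subsets of $2^{\lambda_r}$, which is separable and metrizable in the Vietoris topology. So there are $z\in Z$ and $z_n\in Z\sem\{z\}$ such that $K_{z_n}\re\lambda_r$ converges to $K_z\re\lambda_r$. Thus every open set meeting $K_z\re\lambda_r$ meets almost all $K_{z_n}\re\lambda_r$. In particular $z_n$ converges to $z$, and $D_1=\{\Delta_{\lambda_1}(z,z_n):n\in\omega\}$ is infinite. Let $y=y^z$, and let $D_i=D_i^z$ for $i\geq2$.

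Suppose $m_r,\dots,m_2$ are realized by a point of $K_z$. The equations $\Delta_{\lambda_i}(y,v)=m_i$,\, $2\leq i\leq r$, define an open subset of $2^{\lambda_r}$ which meets $K_z\re\lambda_r$. For almost all $n$, therefore, they hold of some $v\in K_{z_n}$, and this $v$ satisfies $\Delta_{\lambda_1}(y,v)=\Delta_{\lambda_1}(z,z_n)$.
\end{proof}

By a theorem of Moore~\cite{Mo06}, there is $c:\omega_1\times\omega_1\to\omega$ which maps $B_1\times B_2$ onto $\omega$ whenever $B_1,B_2\sub\omega_1$ are uncountable. Fix such a $c$. We shall use it to read an arbitrary message off a single element of $X$.

\begin{defi}
A {\em scheme} is a tuple $(\lambda_1,\lambda_2,\lambda_3,\delta)$ of countably infinite ordinals with $\lambda_1<\lambda_2<\lambda_3$. Its {\em keys} are the points $w=(y,y_1,y_2)$ of the compact metrizable space $2^{\lambda_3}\times2^\delta\times2^\delta$. Given a key $w$ and $k\in\omega$, let
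\begin{enumerate}
\item $m_i=\min\{k,\Delta_{\lambda_i}(y,x_k)\}$ for $i=1,2,3$,
\item $\beta_i$, for $i=1,2$, be the least ordinal in $\{e_\delta(j):j<m_3\}$ at which $y_i$ and $x_{m_i}$ differ, or $0$ if there is none,
\item $\Gamma_w(k)=c(\beta_1,\beta_2)$, and
\item $\acc_w(k)=\min\{m_3,\Delta_\delta(y_1,x_{m_1}),\Delta_\delta(y_2,x_{m_2})\}$.
\end{enumerate}
\end{defi}

Informally, $m_1$ and $m_2$ each name an ordinal, and $m_3$ tells us how many coordinates to inspect in order to find these ordinals. For fixed $k$, the {\em message} $\Gamma_w(k)$ and the {\em accuracy} $\acc_w(k)$ depend on only finitely many coordinates of $w$, so both are locally constant in $w$.

\begin{lem}[Coding Lemma]\label{coding}
Assume $\cc>\aleph_1$.
\begin{enumerate}
\item If $w$ and $w'$ are keys for the same scheme, and $\acc_w$ and $\acc_{w'}$ both tend to infinity along some infinite set, then $w=w'$.
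\item For every $X\in\omoms$ there are a scheme and a key $w$ for it such that, for all $n,l\in\omega$, infinitely many $k\in X$ satisfy $\acc_w(k)\geq n$ and $\Gamma_w(k)=l$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $w=(y,y_1,y_2)$ and $w'=(y',y_1',y_2')$. Along the given set, $x_k\re\lambda_3$ converges to both $y$ and $y'$, so $y=y'$. Hence the two keys assign the same $m_1$ and $m_2$ to each $k$. Now $x_{m_i}\re\delta$ converges to both $y_i$ and $y_i'$, so $y_i=y_i'$.

(ii) Apply Lemma~\ref{product} to $K(X)$ with $r=3$, obtaining $\lambda_1,\lambda_2,\lambda_3$, $y$, and $D_1,D_2,D_3$. For $i=1,2$ choose $y_i\in K(D_i)$. Let $B_i$ be the set of those $\beta$ for which some $v\in K(D_i)$ agrees with $y_i$ below $\beta$ and differs from it at $\beta$. Since $K(D_i)$ is branching, $B_i$ is uncountable. By closing off, find a countable limit ordinal $\delta>0$ such that for all $\gamma<\delta$ and $l\in\omega$ there are $\beta_i\in B_i\cap(\gamma,\delta)$ with $c(\beta_1,\beta_2)=l$. Put $w=(y\re\lambda_3,y_1\re\delta,y_2\re\delta)$.

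Fix $n$ and $l$. Choose $\beta_i\in B_i\cap\delta$ above all $e_\delta(j)$,\, $j<n$, with $c(\beta_1,\beta_2)=l$. Let $v_i\in K(D_i)$ witness $\beta_i\in B_i$. We now pick $m_3\in D_3$, $m_2\in D_2$ and $m_1\in D_1$, in this order, each outside the finite exceptional set given by Lemma~\ref{product}. We take $m_3\geq n$ so large that $J=\{e_\delta(j):j<m_3\}$ contains $\beta_1$ and $\beta_2$. For $i=2,1$ we take $m_i$ such that $x_{m_i}$ agrees with $v_i$ on $J$; there are infinitely many such $m_i$ because $v_i\in K(D_i)$.

The open set defined by $\Delta_{\lambda_i}(y,v)=m_i$,\, $i=1,2,3$, meets $K(X)$. So it contains $x_k$ for infinitely many $k\in X$ above $m_1,m_2,m_3$. For such $k$, clause (i) of the definition returns our $m_1,m_2,m_3$. The least ordinal in $J$ at which $y_i$ and $x_{m_i}$ differ is $\beta_i$. It follows that $\Gamma_w(k)=l$ and $\acc_w(k)\geq n$.
\end{proof}

As in~\cite{BK13}, we make a closed family almost disjoint by letting each element of a member record its predecessors. In our case the record is the message, and it can be read because any infinite subset of the member determines the key.

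\begin{thm}\label{closed}
If $\sss=\aleph_1$, then $\acl=\aleph_1$.
\end{thm}

\begin{proof}
Singletons are closed, so we may assume $\cc>\aleph_1$. Assign a scheme to each $\xi<\omega_1$ so that every scheme is assigned to stationarily many $\xi$. Fix an injection $\#:\omega^{<\omega}\to\omega$. We recursively define closed almost disjoint families $\C_\xi$,\, $\xi<\omega_1$. Let $\C_0$ be a partition of $\omega$ into infinitely many infinite sets.

Once $\C_\eta$ is defined, let $U_\eta(X)$ be the set of nonempty finite initial segments $s$ of members of $\C_\eta$ with $\max s\in X$. Since $\C_\eta$ is closed, $X$ is almost disjoint from all its members iff $U_\eta(X)$ has no infinite chain under end-extension. This holds iff there is a {\em ranking} $\rho:U_\eta(X)\to\omega_1$, that is, a function with $\rho(t)<\rho(s)$ whenever $t$ properly end-extends $s$.

At stage $\xi>0$, let $O_\xi$ be the set of $X\in\omoms$ such that, for each $\eta<\xi$, the set $U_\eta(X)$ has a ranking with values in $\xi$. As $\xi$ is countable, $O_\xi$ is analytic. If it is empty, let $\C_\xi=\emptyset$. Otherwise fix a continuous surjection $g_\xi:\omega^\omega\to O_\xi$. Let $\C_\xi$ consist of all $A=\{k_0<k_1<\dots\}$ for which there are $z\in\omega^\omega$ and a key $w$ for the scheme assigned to $\xi$ such that
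\begin{enumerate}
\item $A\sub g_\xi(z)$,
\item $\acc_w(k_n)\geq n$ for all $n$, and
\item $\Gamma_w(k_n)=\#\la k_0,\dots,k_{n-1},z(n)\ra$ for all $n$.
\end{enumerate}

To see that $\C_\xi$ is closed, let $A^j\in\C_\xi$, with witnesses $z^j$ and $w^j$, converge to $A=\{k_0<k_1<\dots\}\in\omoms$. By compactness we may assume that $w^j$ converges to a key $w$. Fix $n$. For large $j$, the first $n+1$ elements of $A^j$ are $k_0,\dots,k_n$, and $w^j$ gives $k_n$ the same message and accuracy as $w$ does. By (iii), $z^j(n)$ is eventually constant. So $z^j$ converges to some $z$, and (ii) and (iii) hold for $A,z,w$. Clause (i) follows from the continuity of $g_\xi$.

Next, suppose $A,A'\in\C_\xi$ have infinite intersection. By (ii) and Lemma~\ref{coding}(i), their witnessing keys are equal. By (iii), $A\cap k=A'\cap k$ for every $k\in A\cap A'$, whence $A=A'$. By (i), members of $\C_\xi$ are also almost disjoint from all members of earlier $\C_\eta$. Thus $\bigcup_{\xi<\omega_1}\C_\xi$ is an infinite almost disjoint family.

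Finally, assume $X\in\omoms$ is almost disjoint from all its members. Every $U_\eta(X)$ has a ranking, and each ranking has countable range. Hence $X\in O_\xi$ for all $\xi$ in a club. Take a scheme and a key $w$ for $X$ as in Lemma~\ref{coding}(ii), and choose $\xi$ in the club to which this scheme is assigned. Let $X=g_\xi(z)$. By the choice of $w$, we can recursively pick $k_0<k_1<\dots$ in $X$ satisfying (ii) and (iii). So $X$ has a subset in $\C_\xi$, a contradiction.
\end{proof}

In particular, $\acl=\aleph_1$ holds as soon as there is a nonmeager set or a non-null set of size $\aleph_1$, and $\cc\leq\aleph_2$ implies $\acl\leq\sss$.

\section{Forcing: no club-splitting sequences}

All filters on $\omega$ contain the cofinite sets. A set is {\em $\G$-positive} if it meets every member of the filter $\G$, and {\em $\G$-null} otherwise. {\em Laver forcing} $\LL(\G)$ consists of trees of finite increasing sequences which have a stem $s$ such that the set of immediate successors of each node extending $s$ belongs to $\G$. It is $\sigma$-centered. The range of the generic branch is almost contained in each member of $\G$ and has infinite intersection with each $\G$-positive set of the ground model. We say $s$ {\em favors} a statement if every condition with stem $s$ has an extension forcing it. This is the case if some condition with stem $s$ forces the statement, and also if $s\ha k$ favors it for a $\G$-positive set of $k$.

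Write $S^1=S$ and $S^0=\omega\sem S$. Fix a large regular $\theta$ and a sequence $\vec S=\la S_\xi:\xi<\omega_1\ra$ of subsets of $\omega$. By a {\em model} we mean a countable $N\prec H(\theta)$ containing $\vec S$, and we put $\delta_N=N\cap\omega_1$.

\begin{defi}
A sequence $a=\la a_k:k\in\omega\ra$ of subsets of $\omega$ is {\em bounded} if $\sup_k|a_k|$ is finite. It is {\em narrow} if, in addition, each integer lies in only finitely many $a_k$.
\begin{enumerate}
\item $S\sub\omega$ is {\em good for} $M$ if, for every narrow $a\in M$ and $i<2$, there are infinitely many $k$ with $a_k\sub S^i$.
\item A model $N$ is {\em good} if $S_{\delta_N}$ is good for $N$.
\item A forcing $\QQ$ {\em preserves} $\vec S$ if, for every good model $N\ni\QQ$, each condition in $\QQ\cap N$ has an $N$-generic extension forcing that $N[\dot G]$ is good.
\end{enumerate}
\end{defi}

For countable $M$, comeagerly many sets are good for $M$. If $N$ is good, then $S_{\delta_N}$ splits every infinite subset of $\omega$ in $N$. Under CH we can choose $\vec S$ so that all models are good: list the narrow sequences in order type $\omega_1$, and let $S_\xi$ be good for the first $\xi$ of them.

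Given sets $T_\xi\sub\omega$ and a finite partial function $\sigma\in\Fn(\omega_1,2)$, let $T^\sigma=\bigcap_{\xi\in\dom\sigma}T_\xi^{\sigma(\xi)}$. Also let
\[
E(\xi,a)=\{k:\{k\}\cup a_k\sub T_\xi^i\text{ for some }i<2\}.
\]
The filter below is our version of the maximal filters of~\cite{Br16}. Filters which are maximal over an independent family also occur in~\cite{Sh04,FS19}.

\begin{lem}\label{filter}
Assume CH. There are a continuous increasing chain $\la M_\xi:\xi<\omega_1\ra$ of countable elementary submodels of $H(\omega_1)$ with union $H(\omega_1)$, sets $T_\xi\sub\omega$, and a filter $\F$ such that
\begin{enumerate}
\item $T_\xi=S_\xi$ whenever $S_\xi$ is good for $M_\xi$,
\item $\F$ is maximal among the filters for which all $T^\sigma$ are positive,
\item any countably many members of $\F$ have a pseudointersection in $\F$, and
\item $E(\xi,a)\in\F$ for every narrow $a\in M_\xi$.
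\end{enumerate}
\end{lem}

\begin{proof}
List the subsets of $\omega$ as $\{Y_\xi:\xi<\omega_1\}$. Along with the $M_\xi$ and $T_\xi$, we build a $\sub^*$-decreasing sequence of sets $P_\xi$ such that $P_\xi\cap T^\sigma$ is infinite for all $\sigma\in\Fn(\xi+1,2)$.

At stage $\xi$, choose $T_\xi$ good for $M_\xi$, respecting (i). Let $A$ be the intersection of finitely many $P_\eta$,\, $\eta<\xi$, with some $T^\sigma$,\, $\sigma\in\Fn(\xi,2)$. Then $A$ is infinite and belongs to $M_\xi$. If $a^0,\dots,a^n\in M_\xi$ are narrow, then the sets $\{k\}\cup a^0_k\cup\dots\cup a^n_k$,\, $k\in A$, form a narrow sequence in $M_\xi$. Hence $A\cap T_\xi^i\cap\bigcap_{j\leq n}E(\xi,a^j)$ is infinite for both $i$.

So the countably many sets $P_\eta$,\, $\eta<\xi$, and $E(\xi,a)$,\, $a\in M_\xi$ narrow, have a pseudointersection $P$ which meets every $T^\sigma$,\, $\sigma\in\Fn(\xi+1,2)$, in an infinite set. Let $P_\xi=P\cap Y_\xi$ if this set also meets all these $T^\sigma$ in infinite sets, and let $P_\xi=P$ otherwise. Choose $M_{\xi+1}\supseteq M_\xi$ containing $T_\xi$, $P_\xi$, and the $\xi$-th element of $H(\omega_1)$ in some fixed list.

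Let $\F$ be generated by the $P_\xi$. If $Y_\xi\notin\F$, then $P_\xi\cap Y_\xi\cap T^\sigma$ is finite for some $\sigma$. This proves maximality, and the other clauses are clear.
\end{proof}

Let $\CC=\Fn(\omega_1,\{0,1,*\})$. For $p\in\CC$, let $\st(p)=p^{-1}\{*\}$, and let $\sigma_p$ be the restriction of $p$ to the rest of its domain. If $G$ is $\CC$-generic, let $\G$ be the filter generated by $\F$ and the sets $T^{\sigma_p}$,\, $p\in G$. The starred coordinates will keep splitting. Since a condition has only finitely many of them, maximality of $\F$ still gives a dichotomy on each of finitely many cells.

\begin{lem}\label{cells}
Let $p\in\CC$ and $\sigma\in\Fn(\omega_1,2)$.
\begin{enumerate}
\item If $Y\cap T^\sigma$ is $\F$-positive, there are $\tau\supseteq\sigma$ and $F\in\F$ with $F\cap T^\tau\sub Y$.
\item For every finite partition of $\omega$ there are $F\in\F$ and $q\leq p$ with $\st(q)=\st(p)$ such that each set $F\cap T^{\sigma_q\cup\epsilon}$,\, $\epsilon\in2^{\st(p)}$, is contained in one piece.
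\item If $Y_0\supseteq Y_1\supseteq\dots$ are sets which $p$ forces to be $\dot\G$-positive, there are $\tau\supseteq\sigma_p$ and $F\in\F$ with $F\cap T^\tau\sub^*Y_n$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The complement of $Y\cap T^\sigma$ is not in $\F$. By maximality there are $\tau$ and $F\in\F$ with $F\cap T^\tau\sub Y\cap T^\sigma$. As $F\cap T^\tau$ is infinite, $\tau$ is compatible with $\sigma$, and we may replace it by $\tau\cup\sigma$.

(ii) Treat the finitely many $\epsilon$ in turn. If $q$ is the current condition, some piece has $\F$-positive intersection with $T^{\sigma_q\cup\epsilon}$. Take $\tau\supseteq\sigma_q\cup\epsilon$ as in (i), and extend $q$ by $\tau\sem\epsilon$. At the end, intersect the members of $\F$ that were used.

(iii) Suppose that every $\tau\supseteq\sigma_p$ has an extension $\tau'$ with $Y_n\cap T^{\tau'}$ $\F$-null for some $n$. Proceeding as in (ii), we find $q\leq p$ and one $n$ such that $Y_n\cap T^{\sigma_q\cup\epsilon}$ is $\F$-null for all $\epsilon\in2^{\st(p)}$. Then $q$ forces $Y_n$ to be $\dot\G$-null, a contradiction. So there is $\tau\supseteq\sigma_p$ such that $Y_n\cap T^{\tau'}$ is $\F$-positive for all $n$ and all $\tau'\supseteq\tau$. By (i), each $T^\tau\sem Y_n$ is $\F$-null. Now use Lemma~\ref{filter}(iii).
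\end{proof}

\begin{lem}[Diagonalization Lemma]\label{step}
Assume CH. There is a ccc forcing $\QQ$ of size $\aleph_1$ which preserves $\vec S$ and adds $X\in\omoms$ such that
\begin{enumerate}
\item no ground model partition splits $X$, and
\item for each ground model sequence $\la Y_\alpha:\alpha<\omega_1\ra$ of sets, $X$ has an infinite subset which stationarily many $Y_\alpha$ fail to split.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\QQ=\CC*\LL(\dot\G)$, and let $X$ be the range of the generic branch. Then $\QQ$ is ccc, and by CH we may take it to have size $\aleph_1$.

For (i), let $\la Y_n:n\in\omega\ra$ be a partition, $p\in\CC$, and $l=2^{|\st(p)|}$. Apply Lemma~\ref{cells}(ii) to $Y_0,\dots,Y_l$ and the complement of their union. One of these $l+1$ sets $Y_n$ is disjoint from $F\cap T^{\sigma_q}$, so $q$ forces that $X\cap Y_n$ is finite.

For (ii), fix $p\in\CC$ and $\epsilon\in2^{\st(p)}$. Then $p$ forces that $T^\epsilon$ is $\dot\G$-positive, and hence that $X\cap T^\epsilon$ is infinite. By Lemma~\ref{cells}(ii), for each $\alpha$ some $p_\alpha\leq p$ forces that $Y_\alpha$ does not split $X\cap T^\epsilon$. If $p$ forced $\{\alpha:p_\alpha\in\dot G\}$ to be nonstationary, then by the ccc it would force this set to miss some ground model club. This is absurd, as witnessed by $p_\alpha$ for any $\alpha$ in the club. So an extension of $p$ forces the set to be stationary, and $\LL(\G)$ keeps it stationary.

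It remains to prove preservation. Let $N\ni\QQ$ be a good model. By elementarity we may assume that $N$ contains the objects of Lemma~\ref{filter}. Put $\delta=\delta_N$ and $S=S_\delta$. Then $N\cap H(\omega_1)=M_\delta$, so $T_\delta=S$. Given $(p,\dot R)\in\QQ\cap N$, let $p^*=p\cup\{(\delta,*)\}$. The condition $(p^*,\dot R)$ is $N$-generic by the ccc, and we show that it forces goodness. Let $G\ni p^*$ be $\CC$-generic, and fix $i<2$.

\medskip
\noindent{\em Claim.} Let $A\sub\omega$ and a bounded sequence $a$ belong to $N[G]$. If $\{k\in A:a_k\cap n=\emptyset\}$ is $\G$-positive for all $n$, then $\{k\in A:a_k\sub S^i\}$ is $\G$-positive.

\medskip
To prove this, take names $\dot A,\dot a\in N$ and a condition in $G\cap N$ forcing the hypothesis, with a specific bound on the $|\dot a_k|$. Let $q$ extend both this condition and $p^*$, and let $F\in\F$. By density, it suffices to find $k\in F\cap T^{\sigma_q}$ and an extension of $q$ forcing $k\in\dot A$ and $\dot a_k\sub S^i$.

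The condition $q_0=q\re\delta$ lies in $N$ and forces the hypothesis. Let $Y_n$ be the set of $k$ such that some $r\leq q_0$ forces $k\in\dot A$ and $\dot a_k\cap n=\emptyset$. Then $q_0$ forces each $Y_n$ to be $\dot\G$-positive. By Lemma~\ref{cells}(iii) there are $\tau\supseteq\sigma_{q_0}$ and $F_0\in\F$, both in $N$, such that $B=F_0\cap T^\tau$ is almost contained in every $Y_n$. We may assume $B\sub Y_0$.

Working in $N$, choose for each $k\in B$ a condition $r_k\leq q_0$ and a finite set $b_k$ such that $r_k$ forces $k\in\dot A$ and $\dot a_k=b_k$, and $b_k\cap n=\emptyset$ for the largest $n\leq k$ with $k\in Y_n$. Let $b_k=\emptyset$ for $k\notin B$. Then $b$ is narrow and belongs to $M_\delta$. Since $\dom\tau\sub\delta$ and $q(\delta)=*$, the union $\tau'=\tau\cup\{(\delta,i)\}\cup\sigma_q$ is a function. So we can pick
\[
k\in F\cap F_0\cap E(\delta,b)\cap T^{\tau'}.
\]
Then $k\in B\cap T^{\sigma_q}$ and $b_k\sub S^i$. As $r_k\in N$ extends $q\re\delta$, the union $r_k\cup q$ is a condition, and it is as required. This proves the Claim.

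\medskip
Now work in $V[G]$. We use a rank argument of the kind found in~\cite{BD85,BH09}. Let $\dot c\in N[G]$ be an $\LL(\G)$-name for a subset of $\omega$ of size at most $l$. We define sets $\R_\alpha$ of pairs $(s,b)$ with $|b|\leq l$. Put $(s,b)\in\R_0$ if $s$ favors $\dot c=b$. For $\alpha>0$, put $(s,b)\in\R_\alpha$ if for every $n$ there is a $\G$-positive set of $k$ for which some $b'\supseteq b$ satisfies
\[
(b'\sem b)\cap n=\emptyset\quad\text{and}\quad(s\ha k,b')\in\textstyle\bigcup_{\beta<\alpha}\R_\beta.
\]
Let $\R(\dot c)=\bigcup_\alpha\R_\alpha$. We need three facts.

(a) {\em For every $s$ there is $b$ with $(s,b)\in\R(\dot c)$.} Suppose $(s\ha k,b_k)\in\R(\dot c)$ for all $k$ in a $\G$-positive set. Take an ultrafilter extending $\G$ and containing this set, and let $b$ be the limit of the $b_k$ along it. Then $(s,b)\in\R(\dot c)$. Hence, if (a) fails for $s$, there is a condition with stem $s$ such that (a) fails for all its nodes extending $s$. An extension of this condition deciding $\dot c$ gives a contradiction.

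(b) {\em If $\dot c\cap j=\emptyset$ is forced and $(s,b)\in\R(\dot c)$, then $b\cap j=\emptyset$.} This is immediate by induction on $\alpha$.

(c) {\em If $(s,b)\in\R(\dot c)$ and $b\sub S^i$, then $s$ favors $\dot c\sub S^i$.} We use induction on the least $\alpha$ with $(s,b)\in\R_\alpha$, noting that $\alpha\in N[G]$. The case $\alpha=0$ is clear. Otherwise let $A$ be the set of $k$ such that $(s\ha k,b_k)\in\bigcup_{\beta<\alpha}\R_\beta$ for some $b_k\supseteq b$. In $N[G]$, choose these $b_k$ so that $b_k\sem b$ is disjoint from the largest possible $n\leq k$. The Claim applies to $A$ and the sets $b_k\sem b$. So $b_k\sub S^i$ for a $\G$-positive set of $k\in A$. For these $k$, the node $s\ha k$ favors $\dot c\sub S^i$, and therefore so does $s$.

Finally, let $\dot a\in N[G]$ be a name for a narrow sequence of sets of size at most $l$. Let $\dot c_j$ name $\dot a_k$ for the least $k\geq j$ with $\dot a_k\cap j=\emptyset$. Given $s$, use (a) in $N[G]$ to choose $b^j$ with $(s,b^j)\in\R(\dot c_j)$. By (b), the sequence of the $b^j$ is narrow. By the Claim with $A=\omega$, infinitely many $b^j$ are contained in $S^i$. By (c), $s$ favors $\dot c_j\sub S^i$ for infinitely many $j$. As $s$ was arbitrary, it is forced that $\dot a_k\sub S^i$ for infinitely many $k$.
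\end{proof}

In iterations we replace all iterands by their separative quotients.

\begin{lem}\label{iteration}
A countable support iteration of forcings preserving $\vec S$ preserves $\vec S$.
\end{lem}

\begin{proof}
We add one requirement to Shelah's proof that properness is preserved (see~\cite{Sh98,Ab10}). Let $N$ be a good model containing the iteration, and put $S=S_{\delta_N}$. We show the following by induction on $\alpha\in N$. Let $\beta\leq\alpha$ be in $N$, and let $q\in\PP_\beta$ be $N$-generic and force that $N[\dot G_\beta]$ is good. Suppose $q$ forces $\dot p\in\PP_\alpha\cap N$ and $\dot p\re\beta\in\dot G_\beta$. Then there is an $N$-generic $q'\in\PP_\alpha$ with $q'\re\beta=q$ which forces that $\dot p\in\dot G_\alpha$ and that $N[\dot G_\alpha]$ is good.

The successor step follows from the induction hypothesis and the assumption on the last iterand. For limit $\alpha>\beta$, choose $\beta=\beta_0<\beta_1<\dots$ in $N$, cofinal in $N\cap\alpha$. List the dense open subsets of $\PP_\alpha$ in $N$ as $D_n$. List all pairs $(\dot a^n,i_n)$, where $\dot a^n\in N$ is a $\PP_\alpha$-name for a narrow sequence and $i_n<2$, each infinitely often. We construct $q_n\in\PP_{\beta_n}$ and names $\dot p_n$ satisfying the hypotheses above, starting with $q_0=q$ and $\dot p_0=\dot p$.

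Let $G\ni q_n$ be $\PP_{\beta_n}$-generic. In $N[G]$, choose a decreasing sequence of conditions $r_j\in D_n$ below $p_n$ with $r_j\re\beta_n\in G$. Arrange that $r_0$ decides a bound on the $|\dot a^n_k|$, and that $r_j$ decides a value $b_j$ for $\dot a^n_j$ as well as a bound on $\{k:j\in\dot a^n_k\}$. Then $b\in N[G]$ is narrow, so $b_j\sub S^{i_n}$ for some $j\geq n$. Let $\dot p_{n+1}$ name this $r_j$, which lies in $N$ by genericity. Obtain $q_{n+1}$ by applying the induction hypothesis to $q_n$ and $\dot p_{n+1}\re\beta_{n+1}$.

Let $q'=\bigcup_nq_n$. As in the proof for properness, $q'$ forces all $\dot p_n$ into $\dot G_\alpha$. So $q'$ is $N$-generic and forces that $S$ is good for $N[\dot G_\alpha]$.
\end{proof}

\begin{thm}\label{noclub}
Assume CH. There is a proper forcing extension in which $\sss_\omega=\aleph_1$,\, $\spr=\cc=\aleph_2$, and there is no club-splitting sequence of length $\omega_1$.
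\end{thm}

\begin{proof}
Choose $\vec S$ so that all models are good. Iterate the forcing of Lemma~\ref{step} with countable support for $\omega_2$ steps. By the standard theory of proper iterations with iterands of size $\aleph_1$~\cite{Sh98,Ab10}, CH holds at all stages below $\omega_2$, the iteration is $\aleph_2$-cc, its tails are proper, and every subset of $\omega_1$ appears before stage $\omega_2$. In particular $\cc\leq\aleph_2$.

Given a condition and a name for countably many infinite sets, take a model $N$ containing them and the iteration. By Lemma~\ref{iteration}, some extension of the condition forces that $S_{\delta_N}$ splits all these sets. Hence $\sss_\omega=\aleph_1$.

Any $\aleph_1$ partitions appear at an intermediate stage, and by Lemma~\ref{step}(i) none of them splits the next generic set. So $\spr=\aleph_2$. Likewise, every $\omega_1$-sequence of sets appears at an intermediate stage. By Lemma~\ref{step}(ii), the next step adds an infinite set which stationarily many of its terms fail to split. The rest of the iteration preserves this stationary set, so the sequence is not club-splitting.
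\end{proof}

\section{Forcing: club-splitting sequences}

To make $\vec S$ club-splitting, we shall also shoot clubs through sets of good indices. These iterands need not be proper in the intermediate extensions, so we first check that the usual isomorphism argument for the chain condition (see~\cite{Ab10}) still applies.

\begin{lem}\label{chain}
Assume CH, and assume all models are good. Consider a countable support iteration of length at most $\omega_2$ whose iterands are forced to preserve $\vec S$ and to have size at most $\aleph_1$. Then each $\PP_\alpha$ is proper and $\aleph_2$-cc, and $\PP_\alpha$ forces CH for $\alpha<\omega_2$.
\end{lem}

\begin{proof}
Properness follows from Lemma~\ref{iteration}. We may assume the underlying set of each iterand is a subset of $\omega_1$. Fix $\alpha<\omega_2$, and consider pairs $(N,z)$, where $N$ is a model containing $z$, $\alpha$ and the iteration. The {\em type} of $(N,z)$ consists of the set $N\cap\alpha$ and the isomorphism type of $(N,\in)$ with constants for these three objects. By CH there are only $\aleph_1$ types.

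Suppose $(N,z)$ and $(N',z')$ have the same type, with isomorphism $\pi$. Then $\pi$ fixes each element of $N\cap\alpha$ and of $N\cap\omega_1$. Let $G$ be $\PP_\alpha$-generic and contain an $N$-generic condition. We show by induction on $\beta\in N\cap(\alpha+1)$ that $\pi$ maps $G_\beta\cap N$ into $G_\beta$.

If $r\in G_{\beta+1}\cap N$, some $t\in G_\beta\cap N$ forces $r(\beta)=\zeta$ for an ordinal $\zeta\in N\cap\omega_1$. Then $\pi(t)\in G_\beta$ forces $\pi(r)(\beta)=\zeta$, and $\pi(r)\re\beta\in G_\beta$. So $\pi(r)\in G_{\beta+1}$. If $\beta$ is a limit and $r\in G_\beta\cap N$, then the support of $\pi(r)$ is contained in $N\cap\beta$, and $\pi(r)\re\gamma\in G_\gamma$ for all $\gamma\in N\cap\beta$. Since the iterands are separative, $\pi(r)\in G_\beta$.

If $z$ and $z'$ are conditions, it follows that any $N$-generic extension of $z$ forces $z'\in\dot G$. So $\PP_\alpha$ is $\aleph_2$-cc. If $z$ and $z'$ are names for subsets of $\omega$, it follows that $G$ interprets them in the same way. By density, every subset of $\omega$ in $V[G]$ has a name in some $N$ for which $G$ contains an $N$-generic condition. Hence CH holds in $V[G]$. The chain condition for $\PP_{\omega_2}$ follows by applying the $\Delta$-system lemma to the supports.
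\end{proof}

\begin{thm}\label{club}
Assume CH. There is a proper forcing extension in which there is a club-splitting sequence of sets of length $\omega_1$ and $\spr=\cc=\aleph_2$. In particular, this extension has no club-splitting sequence of partitions of length $\omega_1$.
\end{thm}

\begin{proof}
Choose $\vec S$ so that all models are good, and make a countable support iteration of length $\omega_2$. At even stages use the forcing of Lemma~\ref{step}. At odd stages take a chain $\la M_\xi:\xi<\omega_1\ra$ as in Lemma~\ref{filter}, and let
\[
H=\{\xi<\omega_1:S_\xi\text{ is good for }M_\xi\}.
\]
Force with the set $\KK$ of countable subsets of $H$ which are closed in $\omega_1$, ordered by end-extension. By induction and Lemma~\ref{chain}, CH holds at each stage, so all iterands have size $\aleph_1$.

We check that $\KK$ preserves $\vec S$. Every good model $N$ containing the chain has $\delta_N\in H$. Such models exist by Lemma~\ref{iteration} for the preceding part of the iteration, so $H$ is unbounded by elementarity. Given a good $N\ni\KK$, which we may assume to contain the chain, and $p\in\KK\cap N$, take a decreasing sequence in $\KK\cap N$ below $p$ which meets all dense open sets in $N$. Its union together with $\delta_N$ is an $N$-generic condition. This condition forces that $N[\dot G]$ has the same reals as $N$, and hence is good.

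By Lemma~\ref{chain}, cardinals are preserved, every subset of $\omega_1$ appears at an intermediate stage, and $\cc\leq\aleph_2$. As in Theorem~\ref{noclub}, $\spr=\aleph_2$. Any $X\in\omoms$ in the final extension is present at some odd stage, and so belongs to $M_\xi$ for all large $\xi$. Then $S_\xi$ splits $X$ for all large $\xi$ in the club added at that stage. Thus $\vec S$ is club-splitting.
\end{proof}

Laver forcing with a filter adds a dominating real, so $\mathfrak b=\aleph_2$ in the extensions of Theorems~\ref{noclub} and~\ref{club}. This suggests the following.

\begin{ques}\label{bounding}
Is $\mathfrak b=\sss=\aleph_1<\spr$ consistent?
\end{ques}

\end{document}
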